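# Aggregation with a nonlinear velocity law: duality solutions and gradient flows for general semiconcave potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the equation $\partial_t\rho+\partial_x(a(W'*\rho)\rho)=0$ with nonlinear $a$, James and Vauchelet proved well-posedness when $W''+\delta_0$ is a regular function, and equivalence with a gradient flow when $W=-|x|/2$. We prove well-posedness for every even semiconcave $W$ of at most quadratic growth, with a sharp $\infty$-Wasserstein estimate. For all these potentials the solution is a generalized gradient flow of the usual interaction energy. For pointy potentials we determine exactly when it is an ordinary Wasserstein gradient flow. We also prove global existence in every dimension for continuous monotone $a$ of at most linear growth.

## 1. Previous results and what is new

We study probability-measure solutions of
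$$\partial_t\rho+\operatorname{div}\big(a(\nabla W*\rho)\,\rho\big)=0\qquad\text{on }(0,\infty)\times\mathbb R^N, \tag{1}$$
where $W$ is even and semiconcave and $a$ is monotone. With this sign convention $W=-|x|$ is attractive, and atoms form in finite time.

**The linear law $a=\mathrm{id}$** is well understood. Carrillo, Di Francesco, Figalli, Laurent and Slepčev [7] constructed the Wasserstein gradient flow for *pointy* potentials, those that are $C^1$ off the origin. Carrillo, Lisini and Mainini [9] allowed kinks elsewhere. For Lipschitz pointy potentials, James and Vauchelet [12, Theorem 4.1] identified this flow with the duality solution when $N=1$. Carrillo, James, Lagoutière and Vauchelet [8] identified it with a Filippov flow for all $N$.

**For nonlinear $a$**, the best results I know are those of [12]. They concern $N=1$ and $a\in C^1$ with $0\le a'\le\alpha$.

- Existence and uniqueness hold if $W$ is Lipschitz and $W''=-\delta_0+\omega$, with $\omega$ bounded and Lipschitz [12, Theorem 3.10]. The later survey [13] states this with $\omega$ continuous and integrable.
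- Equivalence with a gradient flow holds if $W=-|x|/2$ [12, Theorem 5.7]. In this case (1) is the derivative of a scalar conservation law; see also [2, 3, 5].

The authors of [12] note that they cannot treat general pointy potentials, and that they can find an energy only for $W=-|x|/2$.

Theorems 1 and 2 below remove both restrictions. They cover, for example, $W=-|x|^\nu$ for $1\le\nu\le2$, and potentials with a dense set of kinks. Theorem 3 shows that the energy sought in [12] does not exist outside the known cases, and that Lipschitz stability can fail in every Wasserstein distance of finite order. Theorem 4 gives existence in all dimensions.

The main new tool is a maximum principle for the difference of two quantile functions. The following ideas are borrowed:

- the velocity of atoms, from [12];
- antisymmetric selections, from [9];
- the quantile formulation, from [5, 15];
- energy-dissipation inequalities, from De Giorgi's theory (see [1, 14]);
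- the combination of a chain rule with Minty's argument, from doubly nonlinear equations [10].

The $\infty$-Wasserstein distance was used for aggregation before blow-up in [6].

## 2. Statements

Throughout, $W$ satisfies the following hypothesis.

**(W)** $W$ is even and $\lambda$-concave for some $\lambda\ge0$, meaning that $W-\frac\lambda2|x|^2$ is concave. For some $\gamma\in\{0,1\}$, we have $|p|\le C_0(1+|x|^\gamma)$ for all $p\in\partial W(x)$.

Here $p\in\partial W(x)$ means that
$$W(x+\zeta)\le W(x)+p\cdot\zeta+\tfrac\lambda2|\zeta|^2\quad\text{for all }\zeta. \tag{2}$$
The case $\gamma=1$ amounts to assumptions (A0)–(A2) of [12], without (A3) or (A4). The case $\gamma=0$ says that $W$ is Lipschitz.

Write $d_q$ for the Wasserstein distance of order $q$. If $\gamma=1$, the state space $\mathbb X$ is $(\mathcal P_2,d_2)$. If $\gamma=0$, it is the set of all probability measures with the narrow topology. On $\mathcal P_2$ put
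$$\mathcal W(\rho)=-\frac12\iint W(x-y)\,\rho(dx)\rho(dy).$$

A *selection* is a Borel function $k$ with
$$k(t,x,y)=-k(t,y,x)\in\partial W(x-y).$$
Its *force* along a curve $\rho\in C([0,\infty);\mathbb X)$ is
$$\xi(t,x)=\int k(t,x,y)\,\rho_t(dy).$$
For pointy $W$ there is only one selection, and $\xi=\int_{y\ne x}\nabla W(x-y)\rho_t(dy)$. It suffices to check the conditions on $k$ almost everywhere for $dt\,\rho_t\otimes\rho_t$: on a symmetric null set, redefine $k$ as the element of $\partial W(x-y)$ of least norm.

A *velocity field* of $\rho$ is a Borel field $u$ such that $\partial_t\rho+\operatorname{div}(u\rho)=0$ in distributions and $\int_0^T\!\int|u|^2d\rho_t\,dt<\infty$ for all $T$.

### Dimension one

**(A)** $a:\mathbb R\to\mathbb R$ is nondecreasing. Either $a$ is $\alpha$-Lipschitz, and we put $L=\alpha\lambda$; or $\lambda=0$ and $a$ is uniformly continuous, and we put $L=0$.

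Fix a decomposition
$$W=-\tfrac\kappa2|x|+V,\qquad \kappa\ge0,\quad V\text{ even and $\lambda$-concave}.$$
The *canonical* choice is $\kappa=-2W'(0+)$. It is always admissible, because $V-\frac\lambda2x^2$ is then concave on each half-line and differentiable at $0$. Define
$$a_s(p)=\int_{-1/2}^{1/2}a(p+s\theta)\,d\theta,\qquad v(t,x)=a_{\kappa\rho_t(\{x\})}\big(\xi(t,x)\big). \tag{3}$$

**Definition.** A curve $\rho\in C([0,\infty);\mathbb X)$ is a *solution* if $\partial_t\rho+\partial_x(v\rho)=0$ in distributions for some selection.

With the canonical $\kappa$, this extends the definition in [12]. Indeed, suppose $W''=-\delta_0+\omega$, and let $U=W'*\rho$ and $A'=a$. Vol'pert's chain rule gives $\partial_xA(U)=v\,\partial_xU$. Hence $v\rho=-\partial_xA(U)+a(U)\,\omega*\rho$, which is the flux prescribed there. The choice $\kappa=0$ gives instead the pointwise law $v=a(\xi)$. Theorems 1 and 2 hold for every admissible $\kappa$.

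**Theorem 1 (well-posedness).** Assume (W) and (A).

(a) Each $\rho_0\in\mathbb X$ is the initial value of exactly one solution.

(b) Let $\rho,\sigma$ be solutions with quantile functions $X_t,Y_t$, and suppose $D_t=X_t-Y_t$ is essentially bounded at $t=0$. Writing $\operatorname{osc}=\operatorname{ess\,sup}-\operatorname{ess\,inf}$, we have
$$\operatorname{osc}D_t\le e^{Lt}\operatorname{osc}D_0,\qquad \operatorname{ess\,sup}D_t\le\operatorname{ess\,sup}D_0+(e^{Lt}-1)\operatorname{osc}D_0.$$
In particular,
$$d_\infty(\rho_t,\sigma_t)\le(2e^{Lt}-1)\,d_\infty(\rho_0,\sigma_0). \tag{4}$$

(c) Let $W_n=-\frac\kappa2|x|+V_n$ satisfy the hypotheses with the same $\kappa,\lambda,\gamma,C_0$. If $V_n\to V$ locally uniformly and $\rho^n_0\to\rho_0$ in $\mathbb X$, the corresponding solutions satisfy $\rho_t^n\to\rho_t$ in $\mathbb X$ for all $t$.

For concave $W$ the flow thus preserves stochastic order and is nonexpansive in $d_\infty$.

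The constant in (4) is optimal. Take $W=\lambda x^2/2$, $a(p)=\alpha p$, $\sigma_0=\delta_0$ and $\rho_0=(1-\varepsilon)\delta_{-1}+\varepsilon\delta_1$. The light atom is at $-1+2\varepsilon+2(1-\varepsilon)e^{Lt}$ at time $t$, and we may let $\varepsilon\to0$.

Put $A_s(p)=\int_0^pa_s$, and let $A_s^*$ be its Legendre transform.

**Theorem 2 (equivalence).** Assume (W) and (A). Let $\rho\in C([0,\infty);\mathbb X)$, fix a selection, and let $\xi,v$ be as above. The following are equivalent.

(i) $\partial_t\rho+\partial_x(v\rho)=0$ in distributions.

(ii) The Filippov flow $Z$ of $a(W'*\rho)$ satisfies $\rho_t=(Z_t)_\#\rho_0$, and $\partial_tZ_t=v(t,Z_t)$ holds $dt\otimes\rho_0$-a.e.

If $a(W'*\rho)$ is bounded, as the theory of duality solutions requires, they are equivalent to:

(iii) $\rho$ is a duality solution, in the sense of Bouchut and James [4], for the coefficient $a(W'*\rho)$, and its generalized flux $-\partial_t\rho_t((-\infty,x])$ equals $v\rho$.

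If $\rho_0\in\mathcal P_2$, they are equivalent to:

(iv) $\rho$ is a generalized gradient flow of $\mathcal W$. That is, it has a velocity field $u$ such that, for all $T$,
$$\mathcal W(\rho_T)+\int_0^T\!\!\int\Big[A^*_{\kappa\rho_t(\{x\})}(u)+A_{\kappa\rho_t(\{x\})}(\xi)\Big]\rho_t(dx)\,dt\le\mathcal W(\rho_0). \tag{5}$$

In that case (5) is an equality, and for $a=\mathrm{id}$ the curve is the Wasserstein gradient flow of $\mathcal W$.

So the usual energy works for every $a$, provided the dissipation is non-quadratic and depends on the masses of the atoms. One can ask whether a different energy would work with the quadratic dissipation.

Say that $\mathcal F:\mathcal P_2(\mathbb R)\to\mathbb R$ *generates the flow* if every solution in $\mathcal P_2$ satisfies $-v(t,\cdot)\in\partial\mathcal F(\rho_t)$ for a.e. $t$. Explicitly, with $Y$ the quantile function of $\sigma$,
$$\mathcal F(\sigma)\ge\mathcal F(\rho_t)-\int_0^1v(t,X_t)(Y-X_t)\,dz-o\big(d_2(\sigma,\rho_t)\big). \tag{6}$$
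Call $\mathcal F$ *regular* if $(x_1,x_2)\mapsto\mathcal F(m\delta_{x_1}+(1-m)\delta_{x_2})$ is locally Lipschitz on $\{x_1<x_2\}$ for each $m\in(0,1)$. Every real-valued functional that is locally Lipschitz or geodesically semiconvex is regular.

**Theorem 3 (obstructions).** Take the canonical $\kappa$.

(a) Assume (W), (A), $W\in C^1(\mathbb R\setminus\{0\})$ and $a\in C^1$. Let $\Lambda=\sup_{x\ne0}|W'(x)|\le\infty$. Some regular functional generates the flow if and only if $W=-\frac\kappa2|x|+\text{const}$ or $a$ is affine on $(-\Lambda,\Lambda)$.

(b) There are a Lipschitz pointy $W$ and a smooth Lipschitz nondecreasing $a$ such that $\rho_0\mapsto\rho_t$ is not $d_q$-Lipschitz for any $t>0$ and any $1\le q<\infty$, even on two-atom measures supported in $[0,2]$.

### Any dimension

**Theorem 4.** Assume (W) on $\mathbb R^N$. Let $a:\mathbb R^N\to\mathbb R^N$ be continuous and monotone, with $|a(p)|\le C(1+|p|)$. For every $\rho_0\in\mathcal P_2(\mathbb R^N)$ there are a curve $\rho\in C([0,\infty);\mathcal P_2)$ starting at $\rho_0$ and a selection such that
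$$\partial_t\rho+\operatorname{div}(a(\xi)\rho)=0.$$
If $a=\nabla A$, this equation is equivalent to (5) with integrand $A^*(u)+A(\xi)$.

Uniqueness fails in this generality for $N=2$, as shown in Section 7. I do not settle whether it holds for $N\ge2$ when $a$ is a smooth gradient.

## 3. Characteristics and proof of Theorem 2

We use three published facts.

- **Superposition** [1, Theorem 8.2.1]. If a narrowly continuous curve of probability measures has a velocity field $u$, then on $[0,T]$ it is the family of time marginals of a probability measure $\pi$ concentrated on absolutely continuous solutions of $\dot x=u(t,x)$.
- **Filippov solutions** [11]. A measurable field of at most linear growth has a global Filippov trajectory from each point.
- **Duality solutions** [4], recalled in [12, Theorem 3.4]. For a bounded coefficient whose $x$-derivative is bounded above, each finite measure is the initial value of a unique duality solution. These solutions converge weakly at each time when the coefficients converge weak-$*$ with uniform bounds of both kinds. For coefficients Lipschitz in $x$, they are push-forwards by the classical flow.

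**Lemma 5 (chain rule).** Let $W$ satisfy (W) on $\mathbb R^N$.

(a) If $r$ is absolutely continuous and $p(t)\in\partial W(r(t))$ a.e., then $(W\circ r)'=p\cdot\dot r$ a.e.

(b) If $\rho_0\in\mathcal P_2$ and the narrowly continuous curve $\rho$ has a velocity field $u$, then for every selection
$$\mathcal W(\rho_0)-\mathcal W(\rho_T)=\int_0^T\!\!\int u\cdot\xi\,d\rho_t\,dt.$$

*Proof.* The function $W\circ r$ is absolutely continuous. At a time where it and $r$ are differentiable, apply (2) with $\zeta=r(t+\varepsilon)-r(t)$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ from both sides gives (a).

For (b), apply (a) to the difference of two paths, and integrate in time and against $\pi\otimes\pi$. Fubini's theorem applies because $\sup_{[0,T]}|x(t)|$ and $\|\dot x\|_{L^2(0,T)}$ belong to $L^2(\pi)$. Finally, antisymmetry gives $\frac12\iint k\cdot(u(x)-u(y))\,d\rho_t\,d\rho_t=\int\xi\cdot u\,d\rho_t$. ∎

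Now let $N=1$. The one-sided limits of $U=W'*\rho_t$ are
$$U^\pm(t,x)=\int W'((x-y)\pm)\,\rho_t(dy).$$
The Filippov set of $a(U)$ at $(t,x)$ is $B(t,x)=[a(U^+),a(U^-)]$. Since $k(t,x,x)=0$ and $[-\kappa/2,\kappa/2]\subset\partial W(0)$, all the arguments of $a$ in (3) lie in $[U^+,U^-]$. Hence $v(t,x)\in B(t,x)$ everywhere.

For $x>x'$, $\lambda$-concavity gives $U^-(t,x)-U^+(t,x')\le\lambda(x-x')$, so
$$\max B(t,x)-\min B(t,x')\le L(x-x'). \tag{7}$$
Filippov trajectories are therefore unique forward in time, and their flow satisfies
$$0\le Z_t(x)-Z_t(x')\le e^{Lt}(x-x')\qquad(x>x'). \tag{8}$$
We also have
$$|v(t,x)|\le C\Big(1+|x|^\gamma+\int|y|^\gamma\rho_t(dy)\Big). \tag{9}$$

**(i)⇔(ii).** Under (i), the bound (9) makes $v$ a velocity field. Its integral curves are Filippov trajectories, so superposition gives (ii). For the converse, differentiate test functions along $Z$.

**(ii)⇒(iii)⇒(i).** Mollify $a(U)$ in $x$ with a nonnegative kernel supported in $[-\varepsilon,\varepsilon]$, and let $Z^\varepsilon$ be the resulting flow. By (7), $\partial_t|Z^\varepsilon-Z|\le2L|Z^\varepsilon-Z|$ wherever $|Z^\varepsilon-Z|>\varepsilon$. Thus $|Z^\varepsilon_t-Z_t|\le\varepsilon e^{2Lt}$. By stability, $(Z_t)_\#\rho_0$ is the duality solution. Under (ii) its flux is
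$$-\partial_t\int\mathbf 1_{\{Z_t(y)\le x\}}\,\rho_0(dy)=v\rho.$$
Conversely, differentiating the flux identity in $x$ gives (i).

**(i)⇔(iv).** By Lemma 5, inequality (5) says that the integral of $A_s^*(u)+A_s(\xi)-u\xi$ is nonpositive, where $s=\kappa\rho_t(\{x\})$. By Fenchel's inequality this integrand is nonnegative, and it vanishes exactly when $u=a_s(\xi)=v$. This proves the equivalence and the equality in (5).

Finally, integrating (2) over pairs of quantiles gives, for every $\sigma\in\mathcal P_2$ with quantile function $Y$,
$$\mathcal W(\sigma)\ge\mathcal W(\rho_t)-\int_0^1\xi(t,X_t)(Y-X_t)\,dz-\tfrac\lambda2d_2(\sigma,\rho_t)^2. \tag{10}$$
If $a=\mathrm{id}$, then $-v=-\xi\in\partial\mathcal W(\rho_t)$, so $\rho$ is the gradient flow of [7, 9]. ∎

### The equation for quantiles

Let $X_t:(0,1)\to\mathbb R$ be any nondecreasing function with law $\rho_t$. Given a selection, put
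$$h(t,z,y)=k(t,X_t(z),X_t(y))+\tfrac\kappa2\operatorname{sgn}(X_t(z)-X_t(y)),\qquad g(t,z)=\int_0^1h(t,z,y)\,dy, \tag{11}$$
with $\operatorname{sgn}0=0$. Then $h$ is antisymmetric and $h\in\partial V(X_t(z)-X_t(y))$. The function $g$ depends only on $(t,X_t(z))$, and
$$g(t,z)-g(t,y)\le\lambda\big(X_t(z)-X_t(y)\big)\qquad(y<z). \tag{12}$$

Let $z^-\le z^+$ be the endpoints of $\{y:X_t(y)=X_t(z)\}$. When $z^-<z^+$, we call this set a *level interval*. Define
$$P_Xf(t,z)=\int_0^1f\big(t,z^-+\theta(z^+-z^-)\big)\,d\theta.$$
This operator averages $f$ on each level interval and leaves it unchanged elsewhere. The endpoints $z^\pm$ are Borel functions of $(t,X_t(z))$. Hence, on $L^2((0,T)\times(0,1))$, $P_X$ is the orthogonal projection onto the functions of $(t,X_t(z))$.

Put $\ell(z)=\kappa(\frac12-z)$ and $b=a(\ell+g)$. Since
$$\int_0^1\operatorname{sgn}(X_t(z)-X_t(y))\,dy=z^-+z^+-1,$$
formula (3) becomes
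$$v(t,X_t(z))=\int_0^1a\Big(g(t,z)+\ell\big((1-\theta)z^-+\theta z^+\big)\Big)d\theta=P_Xb(t,z). \tag{13}$$

For a solution we always use the version $X_t=Z_t\circ X_0$. It is nondecreasing by (8), and by Theorem 2
$$\dot X=P_Xb\quad\text{for a.e. }(t,z). \tag{14}$$
On $[0,T]$ we have
$$|\dot X|,\ |g|,\ |b|\le w(z),\qquad|h|\le w(z)+w(y),\qquad w=C_T(1+|X_0|^\gamma)\in L^2(0,1). \tag{15}$$
This is immediate for $\gamma=0$. For $\gamma=1$, use (9) and Gronwall's lemma, first for $\|X_t\|_{L^1}$ and then pointwise. The constant $C_T$ depends only on $T,a,\kappa,C_0$ and a bound for $\int|X_0|^\gamma$.

## 4. The maximum principle: Theorem 1(b) and uniqueness

Work on $[0,T]$, and mark the objects belonging to $Y$ with a tilde. Put
$$M(t)=\operatorname{ess\,sup}D_t,\qquad\bar D(t)=\int_0^1D_t\,dz,\qquad e=h-\tilde h.$$
By (15) there is $w\in L^2$ with $|\dot D|\le w$ and $|e|\le w(z)+w(y)$. In particular $t\mapsto D_t$ is Lipschitz with values in $L^1$. The kernel $e$ is antisymmetric, and $\lambda$-concavity of $V$ gives
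$$e(t,z,y)\le\lambda\big(D_t(z)-D_t(y)\big)\quad\text{whenever }D_t(z)>D_t(y). \tag{16}$$

Choose $\alpha,\beta\ge0$ with
$$a(p)-a(p')\le\alpha(p-p')_++\beta\quad\text{for all }p,p'.$$
In the Lipschitz case take $\beta=0$. In the uniformly continuous case any $\beta>0$ is possible, with $\alpha$ depending on $\beta$. In both cases $\alpha\lambda=L$.

**Step 1: a barrier principle.** Define
$$R(t,c)=L\int_0^1(c-D_t)_+\,dz+2\alpha\int_{\{D_t>c\}}w\,dz+\beta.$$
We claim that, for $c\in C^1([t_0,t_1])$,
$$c(t_0)\ge M(t_0)\ \text{ and }\ c'(t)\ge R(t,c(t))\text{ on }[t_0,t_1]\quad\Longrightarrow\quad M\le c\text{ on }[t_0,t_1]. \tag{17}$$

Fix $t$ and let $E=\{D_t>c(t)\}$. On a level interval $I$ of $X_t$, both $D_t$ and $b$ are nonincreasing. So $E\cap I$ is an initial segment of $I$, and $\int_{E\cap I}P_Xb\le\int_{E\cap I}b$.

On a level interval $J$ of $Y_t$, the function $D_t$ is nondecreasing and $\tilde b$ is nonincreasing. So $E\cap J$ is a final segment of $J$, and $\int_{E\cap J}P_Y\tilde b\ge\int_{E\cap J}\tilde b$.

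By (14), for a.e. $t$,
$$\int_E\dot D\le\int_E(b-\tilde b)\le\alpha\int_E(g-\tilde g)_++\beta|E|.$$
For $z\in E$, use (16) when $y\notin E$ and the bound on $|e|$ when $y\in E$. This gives
$$(g-\tilde g)_+(z)\le\lambda(D_t(z)-c)+\lambda\int_0^1(c-D_t)_++\int_E\big(w(z)+w(y)\big)dy.$$
Hence the Lipschitz function $\Phi(t)=\int_0^1(D_t-c(t))_+$ satisfies
$$\Phi'=\int_E(\dot D-c')\le L\Phi+|E|\big(R(t,c)-c'\big)\le L\Phi.$$
Since $\Phi(t_0)=0$, this proves (17).

**Step 2: regularity of $M$.** We have $R(t,c)\le C(1+|c|)$. Applying (17) to the solution of $c'=C(1+|c|)$ with $c(0)=M(0)$ shows that $M$ is bounded above. It is bounded below because $M\ge\bar D$.

The same barrier, started at an arbitrary time, now shows that $M(t)-C't$ is nonincreasing for some $C'$. Thus $M$ is differentiable a.e., and
$$M(t)\le M(0)+\int_0^tM'. \tag{18}$$

**Step 3: the sharp inequality.** We show that
$$M'\le L(M-\bar D)+\beta\quad\text{a.e.} \tag{19}$$
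Fix $t_0\in(0,T)$ at which $M$ is differentiable and at which (14) holds for both solutions and a.e. $z$. Let $S=\{z:D_{t_0}(z)=M(t_0)\}$.

*Case $|S|=0$.* Let $r_0=L(M(t_0)-\bar D(t_0))+\beta$, and for $\varepsilon>0$ put
$$c(t)=M(t_0)+(r_0+\varepsilon)(t-t_0).$$
For a.e. $z$ we have $D_{t_0}(z)<c(t_0)$, so $\mathbf 1_{\{D_t(z)>c(t)\}}\to0$ as $t\downarrow t_0$. By dominated convergence, $R(t,c(t))\to r_0$. So (17) applies on a short interval and gives $M'(t_0)\le r_0+\varepsilon$. Let $\varepsilon\to0$.

*Case $|S|>0$.* By Fubini's theorem, for a.e. $z$ we have $M(t)-D_t(z)\ge0$ for a.e. $t$. For a.e. $z\in S$ this function is also differentiable at $t_0$ and vanishes there. Therefore
$$M'(t_0)=\dot D_{t_0}(z)\quad\text{for a.e. }z\in S. \tag{20}$$

Antisymmetry gives $\iint_{S\times S}e=0$ at time $t_0$. So the set of $z\in S$ with $\int_Se(t_0,z,y)\,dy\le0$ has positive measure. Choose such a $z$ at which (14) and (20) hold. Using (16) for a.e. $y\notin S$, we obtain
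$$(g-\tilde g)(t_0,z)\le\lambda\big(M(t_0)-\bar D(t_0)\big). \tag{21}$$

Next compare the level sets of $X$ and $Y$ through $z$ at time $t_0$.

- If $z^-<y<z$, then $X(y)=X(z)$ and $Y(y)\le Y(z)$. Since $D(y)\le D(z)$ a.e., we get $Y(y)=Y(z)$ for almost all such $y$. Hence $\tilde z^-\le z^-$.
- If $z<y<\tilde z^+$, then $Y(y)=Y(z)$ and $X(y)\ge X(z)$. In the same way $X(y)=X(z)$ for almost all such $y$. Hence $\tilde z^+\le z^+$.

Both conclusions are trivial if the interval in question is empty. Since $\ell$ is nonincreasing and $a$ is nondecreasing, (13) gives
$$\dot D_{t_0}(z)\le\alpha(g-\tilde g)_+(t_0,z)+\beta.$$
Together with (20) and (21), this proves (19).

**Step 4: conclusion.** Combine (18) and (19), letting $\beta\to0$ if necessary. Then exchange $X$ and $Y$. With $\underline M=\operatorname{ess\,inf}D$, we get
$$M(t)\le M(0)+L\int_0^t(M-\bar D),\qquad \underline M(t)\ge\underline M(0)-L\int_0^t(\bar D-\underline M).$$
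Subtracting and applying Gronwall's lemma gives $\operatorname{osc}D_t\le e^{Lt}\operatorname{osc}D_0$. Since $M-\bar D\le\operatorname{osc}D$, the bound on $M(t)$ follows.

Estimate (4) follows from this bound and its symmetric counterpart, because $d_\infty(\rho_t,\sigma_t)=\|D_t\|_\infty$. Taking $D_0=0$ proves uniqueness, even among solutions with different selections. ∎

## 5. Existence and stability: Theorem 1(a), (c)

When $V$ has kinks, approximate forces are only known to converge weakly, and they appear inside the nonlinearity $a$. The next proposition identifies the limit.

**Proposition 6.** Let $W_n$ and $\rho^n_0$ be as in Theorem 1(c), and let $\rho^n$ be corresponding solutions on $[0,T]$. Then a subsequence converges in $\mathbb X$, at every time, to a solution for $W$ with initial value $\rho_0$.

*Proof.* Let $Q=(0,T)\times(0,1)$, and write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(Q)$.

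**Step 1: compactness.** We have $X_0^n\to X_0$ a.e., and also in $L^2$ if $\gamma=1$. Along a subsequence, (15) therefore holds with a single $w\in L^2$.

The flows $Z^n$ are locally bounded and locally Lipschitz in $(t,x)$, uniformly in $n$, by (8) and the linear growth of the fields. Along a further subsequence they converge locally uniformly. So there are nondecreasing functions $X_t$ such that, for a.e. $z$, $X^n_t(z)\to X_t(z)$ uniformly in $t$. This convergence is bounded for $z$ in compact subsets of $(0,1)$.

Let $\rho_t$ be the law of $X_t$. By (15), $\rho\in C([0,T];\mathbb X)$ and $\rho_t^n\to\rho_t$ in $\mathbb X$. We may also assume the weak $L^2$ convergences
$$\dot X^n\rightharpoonup\dot X,\qquad b_n\rightharpoonup b,\qquad h_n\rightharpoonup h,\qquad g_n\rightharpoonup g=\int_0^1h\,dy.$$
Here $b,h,g$ denote only weak limits; we do not assert that $b=a(\ell+g)$.

The kernel $h$ is antisymmetric. Passing to the limit in (2) for $V_n$ and rational $\zeta$ shows that $h\in\partial V(X_t(z)-X_t(y))$ a.e. Inequality (12) also passes to the limit. Consequently, for a.e. $t$,
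$$g(t,\cdot)\text{ is essentially nonincreasing on every level interval of }X_t. \tag{22}$$

**Step 2: the linear equation.** Let $P=P_X$, and let $H$ be its range. For $\varphi\in C_c((0,T)\times\mathbb R)$, (14) gives $\langle\dot X^n-b_n,\varphi(t,X^n)\rangle=0$. In the limit, $\langle\dot X-b,\varphi(t,X)\rangle=0$. The functions $\varphi(t,X)$ are dense in $H$, so $P\dot X=Pb$.

Two Lipschitz functions of time have equal derivatives a.e. on the set where they agree. By Fubini's theorem, $\dot X_t$ is therefore essentially constant on each level interval for a.e. $t$. Hence $\dot X=P\dot X=Pb$.

**Step 3: convergence of the product.** Put $r_t^n=X_t^n(z)-X_t^n(y)$, and define $r_t$ likewise. Since $g_n$ is a function of $(t,X^n)$, equation (14), Lemma 5(a) and antisymmetry give
$$\langle b_n,g_n\rangle=\langle\dot X^n,g_n\rangle=\frac12\iint\big[V_n(r_T^n)-V_n(r_0^n)\big]\,dz\,dy.$$
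The bracket converges a.e. and is bounded by $T(w(z)+w(y))^2$. Using Lemma 5(a) again, now for $V$ and $h$, we obtain
$$\lim_n\langle b_n,g_n\rangle=\frac12\iint\big[V(r_T)-V(r_0)\big]\,dz\,dy=\langle\dot X,g\rangle=\langle b,Pg\rangle. \tag{23}$$

**Step 4: monotonicity.** Let $\psi\in H$ and $f=a(\ell+\psi)$. Since $a$ is nondecreasing, $\langle b_n-f,g_n-\psi\rangle\ge0$. By (23), the limit of this inequality is
$$\langle b-f,Pg-\psi\rangle\ge\langle f,g-Pg\rangle.$$
The right side is nonnegative. Indeed, $g=Pg$ outside the level intervals. On a level interval $I$, the function $f$ is nonincreasing, so (22) gives
$$\int_If\,(g-Pg)=\frac1{2|I|}\iint_{I\times I}\big(f(z)-f(y)\big)\big(g(z)-g(y)\big)\,dz\,dy\ge0.$$

Now take $\psi=Pg-\varepsilon\phi$ with $\phi\in H$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. Since $a$ is continuous with linear growth, we get $\langle b-a(\ell+Pg),\phi\rangle\ge0$ for all $\phi\in H$. Replacing $\phi$ by $-\phi$ gives equality. Thus
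$$\dot X=Pb=P\big[a(\ell+Pg)\big]. \tag{24}$$

**Step 5: the selection.** Write the conditional expectation of $h$ given $(t,X_t(z),X_t(y))$ as $\eta(t,X_t(z),X_t(y))$, with $\eta$ Borel. Almost everywhere for $dt\,\rho_t\otimes\rho_t$, the function $\eta(t,x,x')$ is antisymmetric and lies in the interval $\partial V(x-x')$. After modification on a null set, $k=\eta-\frac\kappa2\operatorname{sgn}(x-x')$ is therefore a selection.

For this selection, the integral in (11) is $\int_0^1\eta(t,X_t(z),X_t(y))\,dy$. This function belongs to $H$ and has the same scalar products with elements of $H$ as $g$ does. So it equals $Pg$. By (13) and (24), $\dot X=v(t,X)$, and hence $\rho$ is a solution. ∎

**Proof of existence.** Suppose first that $V\in C^1$ and $\rho_0=\sum_im_i\delta_{x_i}$ is a finite sum with $x_1<x_2<\cdots$. Divide $(0,1)$ into consecutive intervals $I_i$ of lengths $m_i$, and solve
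$$m_i\dot x_i=\int_{I_i}a\Big(\ell(z)+\sum_jm_jV'(x_i-x_j)\Big)dz. \tag{25}$$
The right side is continuous with linear growth, so Peano's theorem gives a global trajectory. At the first collision, merge the colliding atoms and restart. There are finitely many restarts. By (13), the resulting curve is a solution.

In general, mollify $V$ with even, nonnegative, compactly supported kernels, and approximate $\rho_0$ in $\mathbb X$ by finitely supported measures. Proposition 6 gives a solution on each $[0,T]$, and these solutions agree by uniqueness. Proposition 6 and uniqueness also give part (c). Theorem 1 is proved. ∎

## 6. Proof of Theorem 3

**(a), sufficiency.** If $V$ is constant, take $\mathcal F(\rho)=-\int_0^1a(\ell)X\,dz$, as in [12]. On each level interval of $X$, the function $a(\ell)$ is nonincreasing and $Y-X$ is nondecreasing. Chebyshev's integral inequality gives
$$\int a(\ell)(Y-X)\le\int P_X[a(\ell)]\,(Y-X),$$
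which is (6).

Otherwise $\Lambda>0$. If $a(p)=c_0+c_1p$ on $(-\Lambda,\Lambda)$, then $c_1\ge0$ and $v=c_0+c_1\xi$. By (10), $\mathcal F=c_1\mathcal W-c_0\int x\,d\rho$ generates the flow. Both functionals are regular.

**(a), necessity.** Let a regular $\mathcal F$ generate the flow. The function $G=V'$ is continuous and odd. Fix $m\in(0,1)$. On $\Omega=\{x_1<x_2\}$, put
$$f(x_1,x_2)=\mathcal F(m\delta_{x_1}+(1-m)\delta_{x_2}),\qquad r=x_2-x_1.$$
System (25) reads
$$m\dot x_1=j_1(r):=\int_0^ma\big(\ell-(1-m)G(r)\big)dz,\qquad(1-m)\dot x_2=j_2(r):=\int_m^1a\big(\ell+mG(r)\big)dz.$$

Let $\Sigma\subset\Omega$ be the Borel set where $f$ is differentiable and $\nabla f\ne-(j_1,j_2)$. We show that $\Sigma$ is null.

Let $\Theta_t:\Omega\to\overline\Omega$ be the two-atom flow. By (6), every trajectory spends a null set of times in $\Sigma$. By Fubini's theorem, $\Theta_t^{-1}(\Sigma)$ is null for a.e. $t$.

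Let $K\subset\Omega$ be compact. Peano's theorem applied backward in time, together with forward uniqueness, shows that $K\subset\Theta_t(\Omega)$ for all small $t$. Since $\Theta_t$ is Lipschitz by (4), the set $\Sigma\cap K\subset\Theta_t(\Theta_t^{-1}(\Sigma))$ is null.

By Rademacher's theorem, $\nabla f=-(j_1,j_2)$ a.e. Equality of the mixed distributional derivatives gives $(j_1+j_2)'=0$. So the $C^1$ function
$$\Pi(p)=\int_0^ma\big(\ell-(1-m)p\big)\,dz+\int_m^1a(\ell+mp)\,dz$$
is constant on $J=G([0,\infty))$.

Suppose $V$ is not constant. Then $J$ is a nondegenerate interval containing $0$, and $\Pi'=0$ on $J$. That is,
$$\frac1m\int_0^ma'\big(\ell-(1-m)p\big)\,dz=\frac1{1-m}\int_m^1a'(\ell+mp)\,dz\qquad(p\in J,\ 0<m<1). \tag{26}$$

Let $c=\int_0^1a'(\ell)\,dz$. Taking $p=0$ gives $\int_0^ma'(\ell)\,dz=mc$ for all $m$, so $a'=c$ on $[-\kappa/2,\kappa/2]$. Letting $m\to0$ and $m\to1$ in (26) gives
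$$a'(\kappa/2-p)=a'(p-\kappa/2)=c\qquad(p\in J).$$
Thus $a'=c$ on $[-\kappa/2,\kappa/2]\cup(J-\kappa/2)\cup(\kappa/2-J)$. This set is a symmetric interval. It contains all values of $W'$, because $W'(r)=G(r)-\kappa/2$ for $r>0$. Hence it contains $(-\Lambda,\Lambda)$.

**(b).** Let $W$ be even, with
$$W'(r)=\begin{cases}2(r-1),&0<r\le1,\\-\sqrt{r-1},&1\le r\le2,\\-1,&r\ge2.\end{cases}$$
It is Lipschitz, pointy and $2$-concave, and $\kappa=4$. Let $a$ be smooth, odd, nondecreasing and Lipschitz, with $a=0$ on $[-\frac12,\frac12]$ and $a(1)=1$. For small $\varepsilon>0$, put $\tau=\varepsilon^4$ and
$$\sigma_0=(1-\varepsilon)\delta_0+\varepsilon\delta_1,\qquad\rho_0=(1-\varepsilon)\delta_0+\varepsilon\delta_{1+\tau}.$$
The measure $\sigma_0$ and its translates are stationary, since $W'(1)=0$ and $a_s(0)=0$.

Consider $\rho_t$ while its heavy atom is at $x\in[0,\tau]$. The light atom does not move, because the arguments of $a$ in its velocity have modulus at most $\sqrt\tau+2\varepsilon<\frac12$.

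The heavy atom obeys $\dot x=a_s(\varepsilon\sqrt{\tau-x})$ with $s=4(1-\varepsilon)$. For $|p|\le\frac12$,
$$a_s'(p)=\frac{a(p+s/2)-a(p-s/2)}s\ge\frac12.$$
So $\dot x\ge\frac\varepsilon2\sqrt{\tau-x}$, and $x$ reaches $\tau$ by time $4\sqrt\tau/\varepsilon=4\varepsilon$. From then on $\rho_t$ is the translate of $\sigma_0$ by $\tau$. For $t\ge4\varepsilon$ we therefore have
$$d_q(\rho_t,\sigma_t)=\tau=\varepsilon^{-1/q}\,d_q(\rho_0,\sigma_0).$$
Let $\varepsilon\to0$. ∎

## 7. Proof of Theorem 4

**Approximation.** Let $W_n$ be even mollifications of $W$, and let $\rho_0^n=\sum_im_i\delta_{x_i(0)}$ be finitely supported measures converging to $\rho_0$ in $\mathcal P_2$. By Peano's theorem, solve
$$\dot x_i=a\Big(\sum_jm_j\nabla W_n(x_i-x_j)\Big).$$
The curve $\rho^n_t=\sum_im_i\delta_{x_i(t)}$ has velocity field $u_n=a(\xi_n)$, where $\xi_n=\nabla W_n*\rho^n$. On $[0,T]$, Gronwall's lemma gives
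$$|x_i(t)|+|\dot x_i(t)|\le C_T(1+|x_i(0)|),\qquad|\xi_n|+|u_n|\le C_T(1+|x|).$$
So the curves are equi-Lipschitz for $d_2$ and have uniformly integrable second moments. Along a subsequence, $\rho^n\to\rho$ in $C([0,T];\mathcal P_2)$ for every $T$.

**Weak limits.** Put $\mu_n=dt\,\rho^n_t$ and $\mu=dt\,\rho_t$. After a further diagonal extraction, on each $[0,T]$ we have
$$u_n\mu_n\rightharpoonup u\mu,\qquad\nabla W_n(x-y)\,dt\,\rho_t^n\otimes\rho_t^n\rightharpoonup k\,dt\,\rho_t\otimes\rho_t.$$
The limits have densities $u,k$ of linear growth, because the pointwise bounds pass to the limit. By uniform integrability, the convergence holds against continuous test functions of linear growth.

The field $u$ is a velocity field of $\rho$. Antisymmetry, and (2) for rational $\zeta$, pass to the limit. So $k$ is a selection after modification on a null set, and its force $\xi$ satisfies $\xi_n\mu_n\rightharpoonup\xi\mu$.

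**Identification.** All integrals below are over $[0,T]\times\mathbb R^N$. Lemma 5 and the uniform integrability of second moments give
$$\int u_n\cdot\xi_n\,d\mu_n=\mathcal W_n(\rho^n_0)-\mathcal W_n(\rho^n_T)\longrightarrow\mathcal W(\rho_0)-\mathcal W(\rho_T)=\int u\cdot\xi\,d\mu.$$
For bounded continuous $\psi$, we can therefore pass to the limit in $\int(u_n-a(\psi))\cdot(\xi_n-\psi)\,d\mu_n\ge0$ and obtain
$$\int(u-a(\psi))\cdot(\xi-\psi)\,d\mu\ge0.$$
This extends to all $\psi\in L^2(\mu)$, since $\psi\mapsto a(\psi)$ is continuous on $L^2(\mu)$. Taking $\psi=\xi\pm\varepsilon\phi$ with $\phi\in L^2(\mu)$ and letting $\varepsilon\downarrow0$ gives $u=a(\xi)$.

When $a=\nabla A$, the equivalence with (5) follows from Lemma 5 and Fenchel's inequality, exactly as in Theorem 2. ∎

**Nonuniqueness for $N=2$.** Take $W(x)=-|x_1|$ and the monotone linear map $a(p)=(-p_2,p_1)$. For $c\in[0,1]$, choose $k=(c\operatorname{sgn}(x_2-y_2),0)$ on $\{x_1=y_1\}$. Then
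$$\rho_t=\tfrac12\big(\delta_{(0,ct/2)}+\delta_{(0,-ct/2)}\big)$$
is a solution starting from $\delta_0$, for every such $c$. So the uniqueness in Theorem 1 does not extend to all monotone Lipschitz laws in the plane.
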